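\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lat}{L}
\DeclareMathOperator{\aff}{R}
\DeclareMathOperator{\vN}{N}
\DeclareMathOperator{\Pro}{P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UCB}{UCB}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Property $\Gamma$ and continuous rings]{Positive operators, property $\Gamma$, \\ and unit groups of continuous rings}
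\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's theorem that the ring of operators affiliated with the von Neumann algebra of a non-inner amenable group has a non-amenable unit group in the rank topology. The argument rests on a trace identity for the action of a positive operator on projections. It yields the same conclusion for every $\mathrm{II}_{1}$ factor without property~$\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's continuous rings~\cite{VonNeumannBook} generalize matrix rings over division rings by allowing the rank to vary continuously. Every irreducible, continuous ring $R$ has a unique normalized rank function, and the distance $\rk(a-b)$ makes its unit group $\GL(R)$ a topological group. Non-discrete examples arise as completions of inductive limits of matrix rings, and as the rings $\aff(M)$ of operators affiliated with $\mathrm{II}_{1}$ factors~$M$~\cite{MurrayVonNeumann}.

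Carderi and Thom~\cite{CarderiThom} proved that the first construction, over a finite field, leads to an extremely amenable unit group. Schneider~\cite{Schneider} showed that the second can lead to a non-amenable one, by taking for $M$ the von Neumann algebra $\vN(G)$ of a suitable discrete group~$G$. The purpose of this note is to give a simpler proof of his result.

\begin{mthm}[Corollary~\ref{corollary:main}]
If a group $G$ is not inner amenable, then the ring $\aff(\vN(G))$ is irreducible, continuous and non-discrete, and its unit group, with the rank topology, is not amenable.
\end{mthm}

The proof in~\cite{Schneider} uses invariance under unitaries. It compares three metrics on the projection lattice, and transports an invariant mean along a chain of equivariant, uniformly continuous maps from $\GL(\aff(\vN(G)))$ to the space of probability measures on $G\setminus\{e\}$. We use invariance under \emph{positive} operators, and no transport is needed. Let $g \geq 1$ be an element of a $\mathrm{II}_{1}$ factor with trace~$\tau$, let $q$ be a projection, and let $r$ be the range projection of $gq$. Then
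\begin{displaymath}
	\tau(gr)-\tau(gq) \, = \, \tau\big(g(r-q)^{2}\big).
\end{displaymath}
So $g$ increases the function $q \mapsto \tau(gq)$, by a definite amount unless $q$ almost commutes with~$g$. For an invariant mean the average increase is zero. This produces almost central projections, that is, property~$\Gamma$ (Theorem~\ref{theorem:gamma}). For a group factor, property~$\Gamma$ implies inner amenability by a classical observation of Effros~\cite{Effros}, whose proof we include.

Several ideas are borrowed. The passage from units to range projections comes from~\cite{Schneider}, and Lemma~\ref{lemma:lipschitz} is a scalar substitute for the continuity statement in~\cite[Lem.~3.3]{Schneider}, which relies on~\cite[Lem.~7.9]{SchneiderGAFA}. Effros's argument also underlies~\cite[Sect.~5]{Schneider}. For matrices, $q \mapsto \tau(gq)$ is the generalized Rayleigh quotient, a familiar Lyapunov function on the Grassmannian (see~\cite{HelmkeMoore}). The principle that invariant measures for such dynamics live on fixed points is in the spirit of Furstenberg's proof of the Borel density theorem~\cite{Furstenberg}. No result of~\cite{Schneider,SchneiderGAFA} is used in our proofs.

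Section~\ref{section:rings} fixes terminology and states the classical facts about $\aff(M)$ that we need. The new argument occupies Section~\ref{section:projections}, and Section~\ref{section:groups} applies it to groups.

\section{Continuous rings and amenability of their unit groups}\label{section:rings}

A unital ring $R$ is \emph{regular} if $x \in xRx$ for all $x \in R$. It is \emph{continuous} if, in addition, its lattice $\lat(R) \defeq \{ xR \mid x \in R \}$ of principal right ideals is a \emph{continuous geometry}, i.e., a complete, complemented, modular lattice in which meets distribute over suprema of chains and joins over infima of chains. A ring or lattice is \emph{irreducible} if it is non-trivial and not a direct product of two non-trivial ones. A \emph{dimension function} on a continuous geometry $L$ is a strictly monotone map $\Delta \colon L \to [0,1]$ with $\Delta(0)=0$, $\Delta(1)=1$ and
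\begin{displaymath}
	\Delta(x \vee y) + \Delta(x \wedge y) \, = \, \Delta(x) + \Delta(y) \qquad (x,y \in L).
\end{displaymath}

\begin{thm}[von Neumann {\cite[I.VI--VII, II.II, II.XVII--XVIII]{VonNeumannBook}}]\label{theorem:rank}
A continuous ring $R$ is irreducible if and only if $\lat(R)$ is. In that case $\lat(R)$ has a unique dimension function~$\Delta$. The \emph{rank} $\rk(x) \defeq \Delta(xR)$ satisfies $\rk(xy) \leq \min\{\rk(x),\rk(y)\}$ for all $x,y \in R$, and $(x,y) \mapsto \rk(x-y)$ is a metric on~$R$.
\end{thm}

This metric generates the \emph{rank topology}. Multiplication by a unit preserves the rank, so the metric is bi-invariant on $\GL(R)$ and induces the right uniformity of this group. Let $\UCB(\GL(R))$ be the space of bounded real functions on $\GL(R)$ that are uniformly continuous for the rank metric. By definition, $\GL(R)$ is \emph{amenable} if there is a positive, unital, linear functional on $\UCB(\GL(R))$ that is invariant under left translations. Such a functional is called an \emph{invariant mean}.

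Now let $M$ be a $\mathrm{II}_{1}$ factor with tracial state $\tau$, and put $\Vert x \Vert_{2} \defeq \tau(x^{\ast}x)^{1/2}$ for $x \in M$. We write $\Pro(M)$ for the lattice of projections of $M$, and $\aff(M)$ for the set of closed, densely defined operators affiliated with~$M$.

\begin{thm}[Murray \& von Neumann, Feldman]\label{theorem:affiliated}
Let $M$ be a $\mathrm{II}_{1}$ factor.
\begin{itemize}
	\item[$(1)$] $\Pro(M)$ is an irreducible continuous geometry with dimension function $\tau\vert_{\Pro(M)}$, and $\tau(\Pro(M)) = [0,1]$.
	\item[$(2)$] With the closures of sum and product as operations, $\aff(M)$ is a regular ring containing $M$ as a unital subring, and $q \mapsto q\aff(M)$ is an order isomorphism from $\Pro(M)$ onto $\lat(\aff(M))$.
\end{itemize}
\end{thm}

\begin{proof}
For~(1), see~\cite{MurrayVonNeumann}, \cite{Kaplansky} and~\cite[Sect.~8.4]{KadisonRingrose}. For~(2), see~\cite[Thm.~XV]{MurrayVonNeumann} and~\cite[Thm.~2]{Feldman}.
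\end{proof}

\begin{remark}\label{remark:affiliated}
By these two theorems, $R \defeq \aff(M)$ is an irreducible, continuous ring. Every $x \in R$ has a \emph{range projection}, the unique $\ran(x) \in \Pro(M)$ with $\ran(x)R = xR$, and
\begin{displaymath}
	\rk(x) \, = \, \tau(\ran(x)).
\end{displaymath}
Since $M$ has non-zero projections of arbitrarily small trace, $R$ is non-discrete.
\end{remark}

\section{Range projections and property $\Gamma$}\label{section:projections}

In this section $M$ is a $\mathrm{II}_{1}$ factor and $R \defeq \aff(M)$. Fix $p \in \Pro(M)$ with $\tau(p) = \tfrac{1}{2}$. For $a \in \GL(R)$ and positive $g \in M$, define
\begin{displaymath}
	q_{a} \, \defeq \, \ran(ap), \qquad f_{g}(a) \, \defeq \, \tau(gq_{a}).
\end{displaymath}
Note that $\tau(q_{a}) = \rk(ap) = \rk(p) = \tfrac{1}{2}$.

\begin{lem}\label{lemma:lipschitz}
If $g \in M$ is positive, then $f_{g} \in \UCB(\GL(R))$.
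\end{lem}

\begin{proof}
For positive $x \in M$ we have $0 \leq \tau(gx) \leq \Vert g \Vert \tau(x)$, because $\tau(gx) = \tau(x^{1/2}gx^{1/2})$. In particular, $f_{g}$ is real and bounded. Let $a,b \in \GL(R)$ and $r \defeq q_{b} \vee \ran(a-b)$. Then $ap = bp+(a-b)p \in rR$, so $q_{a} \leq r$. Moreover, $\tau(r) \leq \tau(q_{b}) + \rk(a-b)$. Hence
\begin{displaymath}
	f_{g}(a)-f_{g}(b) \, \leq \, \tau(g(r-q_{b})) \, \leq \, \Vert g \Vert \, \tau(r-q_{b}) \, \leq \, \Vert g \Vert \rk(a-b).
\end{displaymath}
By symmetry, $f_{g}$ is Lipschitz.
\end{proof}

The elements of $S \defeq \{ g \in M \mid 1 \leq g \leq 2 \}$ are invertible, so $S \subseteq \GL(R)$.

\begin{lem}\label{lemma:increase}
For all $g \in S$ and $a \in \GL(R)$,
\begin{displaymath}
	\Vert gq_{a}-q_{a}g \Vert_{2}^{2} \, \leq \, 16 \big(f_{g}(ga)-f_{g}(a)\big).
\end{displaymath}
\end{lem}

\begin{proof}
Write $q \defeq q_{a}$ and $r \defeq q_{ga}$. As $gqR = gapR = rR$, we have $rgq = gq$ and, taking adjoints, $qgr = qg$. Thus $\tau(gqr) = \tau(grq) = \tau(gq)$. Expanding the square and using $g \geq 1$, we obtain
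\begin{displaymath}
	\tau(gr)-\tau(gq) \, = \, \tau\big(g(r-q)^{2}\big) \, \geq \, \Vert r-q \Vert_{2}^{2}.
\end{displaymath}
The same two relations give $gq-qg = (r-q)gq-qg(r-q)$. Since $\Vert g \Vert \leq 2$, it follows that $\Vert gq-qg \Vert_{2} \leq 4\Vert r-q \Vert_{2}$.
\end{proof}

The factor $M$ has \emph{property $\Gamma$}~\cite{MurrayVonNeumannIV} if it contains a net $(u_{i})$ of unitaries of trace zero such that $\Vert xu_{i}-u_{i}x \Vert_{2} \to 0$ for every $x \in M$.

\begin{thm}\label{theorem:gamma}
Let $M$ be a $\mathrm{II}_{1}$ factor. If $\GL(\aff(M))$ is amenable in the rank topology, then $M$ has property~$\Gamma$.
\end{thm}

\begin{proof}
Let $\mu$ be an invariant mean, let $F \subseteq S$ be finite, and let $\epsilon > 0$. By Lemma~\ref{lemma:lipschitz}, the function
\begin{displaymath}
	h \colon \, \GL(R) \, \longrightarrow \, \R, \quad a \, \longmapsto \, \sum\nolimits_{g \in F} \big(f_{g}(ga)-f_{g}(a)\big)
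\end{displaymath}
lies in $\UCB(\GL(R))$, and $\mu(h) = 0$ by invariance. Hence $h(a) < \epsilon$ for some~$a$, and Lemma~\ref{lemma:increase} gives
\begin{displaymath}
	\sum\nolimits_{g \in F} \Vert gq_{a}-q_{a}g \Vert_{2}^{2} \, < \, 16\epsilon.
\end{displaymath}
The unitaries $2q_{a}-1$ have trace zero. Indexed by the pairs $(F,\epsilon)$, they form a net $(u_{i})$ with $\Vert gu_{i}-u_{i}g \Vert_{2} \to 0$ for every $g \in S$. This extends to the linear span of $S$, which is $M$, because $S$ contains $\tfrac{3}{2}+y$ for every self-adjoint $y \in M$ with $\Vert y \Vert \leq \tfrac{1}{2}$.
\end{proof}

\section{Group factors and inner amenability}\label{section:groups}

Let $G$ be a group with neutral element $e$ and left regular representation~$\lambda$. The algebra $\vN(G) \defeq \lambda(G)''$ carries the tracial state $\tau(x) \defeq \langle x\delta_{e},\delta_{e} \rangle$, where $(\delta_{t})_{t \in G}$ is the standard basis of $\ell^{2}(G)$. It is a $\mathrm{II}_{1}$ factor whenever $G$ is non-trivial and \emph{ICC}, i.e., all conjugacy classes other than $\{e\}$ are infinite~\cite{MurrayVonNeumannIV}. The group $G$ is \emph{inner amenable} if it is trivial or $\ell^{\infty}(G\setminus\{e\},\R)$ has a conjugation-invariant mean. Such a mean is the same as a conjugation-invariant, finitely additive probability measure on the subsets of $G\setminus\{e\}$.

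\begin{prop}[Effros~\cite{Effros}]\label{proposition:effros}
Let $G$ be a non-trivial ICC group. If $\vN(G)$ has property~$\Gamma$, then $G$ is inner amenable.
\end{prop}

\begin{proof}
For $A \subseteq G$, consider the seminorm on $\vN(G)$ given by
\begin{displaymath}
	\Vert x \Vert_{A} \, \defeq \, \Big( \sum\nolimits_{t \in A} \vert \tau(\lambda(t)^{\ast}x) \vert^{2} \Big)^{1/2}.
\end{displaymath}
As $\tau(\lambda(t)^{\ast}x) = \langle x\delta_{e},\delta_{t} \rangle$, we have $\Vert x \Vert_{A} \leq \Vert x \Vert_{G} = \Vert x \Vert_{2}$. As $\tau$ is a trace, $\Vert \lambda(s)x\lambda(s)^{\ast} \Vert_{A} = \Vert x \Vert_{s^{-1}As}$ for all $s \in G$.

Let $(u_{i})$ witness property~$\Gamma$. By Tychonoff's theorem, after passing to a subnet, $m(A) \defeq \lim_{i} \Vert u_{i} \Vert_{A}^{2}$ exists for every $A \subseteq G$. Then $m$ is finitely additive, $m(G) = 1$ and $m(\{e\}) = 0$. It is conjugation-invariant, since
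\begin{displaymath}
	\big\vert \Vert u_{i} \Vert_{s^{-1}As} - \Vert u_{i} \Vert_{A} \big\vert \, \leq \, \Vert \lambda(s)u_{i}\lambda(s)^{\ast}-u_{i} \Vert_{2} \, = \, \Vert \lambda(s)u_{i}-u_{i}\lambda(s) \Vert_{2} \, \longrightarrow \, 0. \qedhere
\end{displaymath}
\end{proof}

\begin{cor}\label{corollary:main}
If a group $G$ is not inner amenable, then the ring $\aff(\vN(G))$ is irreducible, continuous and non-discrete, and its unit group, with the rank topology, is not amenable.
\end{cor}

\begin{proof}
The group $G$ is non-trivial. It is ICC, since the uniform measure on a finite conjugacy class other than $\{e\}$ would make it inner amenable. So $\vN(G)$ is a $\mathrm{II}_{1}$ factor, and Remark~\ref{remark:affiliated} gives the assertions about the ring. By Proposition~\ref{proposition:effros}, this factor does not have property~$\Gamma$. By Theorem~\ref{theorem:gamma}, the group $\GL(\aff(\vN(G)))$ is not amenable.
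\end{proof}

\begin{remark}
Vaes~\cite{Vaes} constructed an inner amenable ICC group $G$ whose $\mathrm{II}_{1}$ factor does not have property~$\Gamma$. By Theorem~\ref{theorem:gamma}, $\GL(\aff(\vN(G)))$ is non-amenable for this group as well, so the converse of Corollary~\ref{corollary:main} fails. Schneider asks in~\cite{Schneider} whether $\GL(\aff(M))$ is amenable for some $\mathrm{II}_{1}$ factor~$M$. Theorem~\ref{theorem:gamma} reduces this question to factors with property~$\Gamma$, such as the hyperfinite one, for which our argument gives no answer.
\end{remark}

\end{document}
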